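\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Or}{\mathcal O}
\newcommand{\Pon}{\mathfrak P}
\newcommand{\bw}{\bar w}
\newcommand{\cpt}{\mathrm{cpt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}

\title[Embedding skeleta of manifolds]{When does the $m$-skeleton of a triangulated manifold embed in $\R^{2m}$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the cohomology of a closed manifold $M$, for the integral van Kampen obstruction of the $m$-skeleton of a triangulation of $M$ to vanish. For $m\ne2$ this decides whether the skeleton embeds in $\R^{2m}$, and so solves a problem of Kishimoto and Matsushita in those dimensions. The answer depends only on the homotopy type of $M$. If $\dim M=2m$, the condition is that $w(M)=1$ and $H^m(M;\F)=0$. This proves their conjecture on $\C P^m$. In general the condition also involves a Pontryagin square. We also compute the Stiefel--Whitney height of the deleted product of each proper skeleton, and we treat noncompact manifolds.
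\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected smooth $n$-manifold without boundary. A triangulation is any simplicial complex $K$ homeomorphic to $M$; it need not be smooth or combinatorial. We write $K_m$ for the $m$-skeleton, and $\bw=w(M)^{-1}=\sum_j\bw_j$ for the dual Stiefel--Whitney class, with $\bw_0=1$ and $\bw_j=0$ for $j<0$. An \emph{almost embedding} of a simplicial complex is a continuous map under which disjoint simplices have disjoint images.

The van Kampen--Flores theorem says that the $m$-skeleton of the boundary of the $(2m+2)$-simplex has no almost embedding in $\R^{2m}$. Kishimoto and Matsushita asked which triangulations of closed connected manifolds have an $m$-skeleton that embeds in $\R^{2m}$; see \cite[Problem 1.1]{KM2} and also \cite[Problem 1.1]{KM1}. For $m\ge n$ they all do, by Whitney's embedding theorem. We therefore assume
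\[
1\le m<n,\qquad\text{and put}\qquad c=2m-n,\quad k=n-m .
\]

\subsection*{Previous results}
\begin{itemize}
\item For $n=2m+1$, non-embeddability was proved for spheres by Nevo and Wagner \cite{NW}, and for mod $2$ homology spheres in \cite{KM0}.
\item The main theorem of \cite{KM1} excludes an almost embedding $K_m\to\R^{2m}$ under a hypothesis that amounts to $\bw_j\ne0$ for some $j\ge c+2$. We explain this translation in Section~\ref{sec:mod2}.
\item For closed $M$, Crabb's account of that work \cite[Section 3]{Cr} gives the same conclusion if $\bw_j\neq0$ for some $j\ge c+1$. This is the strongest general non-embedding result for these skeleta that we know of.
\item In the other direction, \cite{KM2} embeds a skeleton of a smooth triangulation when the complement of a suitable submanifold embeds, for instance for sphere bundles over spheres. It conjectures that the $d$-skeleton of every triangulation of $\C P^d$ embeds in $\R^{2d}$ when $d+1$ is a power of $2$ \cite[Conjecture 1.4]{KM2}.
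\end{itemize}

\subsection*{New results}
Let $\Or$ be the integral orientation local system of $M$. For $r=2,4,8,\dots$ put $\Or_r=\Or\otimes\Z/r$, so that $\Or_2=\F$. We use three standard operations:
\begin{align*}
\beta_r&\colon H^j(M;\Or_r)\to H^{j+1}(M;\Or), &&\text{the Bockstein;}\\
\theta_r&\colon H^j(M;\F)\to H^j(M;\Or_{2r}), &&\text{induced by multiplication by $r$;}\\
\Pon&\colon H^j(M;\Or_r)\to H^{2j}(M;\Z/2r), &&\text{the Pontryagin square.}
\end{align*}
If $a$ is represented by $\alpha\in C^j(M;\Or)$ with $\delta\alpha\equiv0\pmod r$, then $\Pon(a)$ is represented by $\alpha\cup\alpha+\alpha\cup_1\delta\alpha$, where $\Or\otimes\Or=\Z$. We use this formula for both parities of $j$.

For $c\ge0$, call $\varepsilon\in H^c(M;\Or)$ a \emph{formal Euler class} if either $c$ is even and $\varepsilon$ reduces mod $2$ to $\bw_c$, or $c$ is odd and $\varepsilon=\beta_2\bw_{c-1}$. For $a\in H^k(M;\Or_r)$ put
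\[
Q_\varepsilon(a)=\varepsilon\,\Pon(a)+\theta_r(\bw_{c-1}\,a\,\beta_ra)\in H^n(M;\Or_{2r}),
\]
where $a$ and $\beta_ra$ are reduced mod $2$ in the second term. For closed $M$ this group is $\Z/2r$. Let $o(K_m)$ denote the integral van Kampen obstruction to embedding $K_m$ in $\R^{2m}$.

\begin{theorem}\label{thm:A}
Let $K$ be any triangulation of a closed connected $n$-manifold $M$, and let $1\le m<n$. Then $o(K_m)=0$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $\bw_j=0$ for all $j>c$. In particular $c\ge0$.
\item[(ii)] There is a formal Euler class $\varepsilon$ such that, for all $r=2,4,8,\dots$ and all $a\in H^k(M;\Or_r)$,
\[
\begin{cases}
\varepsilon a=0\ \text{ in }H^m(M;\Z/r)&\text{if $m$ is odd,}\\
Q_\varepsilon(a)=0&\text{if $m$ is even.}
\end{cases}
\]
\end{enumerate}
If (i) or (ii) fails, then for every continuous $f\colon K_m\to\R^{2m}$ there are disjoint simplices $\sigma,\tau$ with $f(\sigma)\cap f(\tau)\neq\emptyset$. If both hold and $m\ne2$, then $K_m$ embeds piecewise linearly in $\R^{2m}$.
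\end{theorem}

The necessity of (i) is the known result quoted above. The necessity of (ii) and the sufficiency of the two conditions are new. Both conditions are homotopy invariants of $M$. So for $m\neq2$ the embeddability of $K_m$ in $\R^{2m}$ does not depend on the triangulation, and depends only on the homotopy type of $M$.

The van Kampen obstruction is incomplete for general $2$-complexes \cite{FKT}. For $m=2$ we do not claim that (i) and (ii) imply embeddability. Thus the embedding problem is left partly open only for $(m,n)=(2,3)$ and $(2,4)$.

\begin{corollary}\label{cor:low}
Let $M$ be closed and connected.
\begin{enumerate}
\item If $n=2m$, then $o(K_m)=0$ if and only if $w(M)=1$ and $H^m(M;\F)=0$.
\item Let $n=2m-1$ and let $M$ be orientable. For $m$ odd, $o(K_m)=0$ if and only if $w(M)=1$. For $m$ even, $o(K_m)=0$ if and only if $w(M)=1$ and the linking form satisfies $2^{\ell-1}\lk(x,x)=0$ in $\mathbb Q/\Z$ whenever $\ell\ge1$, $x\in H^m(M;\Z)$ and $2^\ell x=0$.
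\item If $n\le 2m-2$ and $w(M)=1$, then $o(K_m)=0$.
\end{enumerate}
\end{corollary}

For example, the van Kampen--Flores theorem holds for the $m$-skeleton of every triangulation of $S^m\times S^m$ or of the $2m$-torus. Apart from the two cases just mentioned, the corollary and condition (i) settle, for closed manifolds, the question in \cite{KM1} about manifolds with $w(M)=1$.

\begin{corollary}\label{cor:ex}
Let $d\ge1$, and let $q$ be the largest power of $2$ with $q\le d$. The following hold for every triangulation.
\begin{enumerate}
\item For $1\le m<2d$, the $m$-skeleton of $\C P^d$ embeds in $\R^{2m}$ if and only if $m\ge2q-1$. In particular, \cite[Conjecture 1.4]{KM2} is true.
\item For $1\le m<d$, the $m$-skeleton of $\R P^d$ embeds in $\R^{2m}$ if and only if $m>q$.
\item The $2$-skeleton of a $3$-dimensional lens space $L(p,p')$ embeds in $\R^4$ if and only if $p$ is odd.
\end{enumerate}
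In each negative case there is not even an almost embedding.
\end{corollary}

Part (2) strengthens the theorem of Mahowald \cite{Mah} and Levine \cite{Le} that $\R P^{q+1}$ does not embed in $\R^{2q}$: already its $q$-skeleton does not. The negative half of (3) strengthens Epstein's theorem on punctured lens spaces \cite{Ep}. The positive half of (3) follows from Zeeman \cite{Ze}.

The next theorem determines the mod $2$ obstruction in every target dimension, for compact or noncompact $M$. It contains the main theorem of \cite{KM1}. Write $Y^\star$ for the complement of the diagonal in $Y\times Y$. Let $t$ be the first Stiefel--Whitney class of the double cover $Y^\star\to Y^\star/(\Z/2)$.

\begin{theorem}\label{thm:B}
Let $K$ triangulate a connected $n$-manifold $M$, let $1\le m<n$, and let $1\le N\le2m$. Then $t^N=0$ for $K_m^\star$ if and only if both of the following hold.
\begin{enumerate}
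\item[(i)] $\bw_j=0$ for all $j>N-n$.
\item[(ii)] $\langle\bw_{N-n}\,a\,a',[M]\rangle=0$ for all compactly supported classes $a,a'\in H^*_\cpt(M;\F)$ whose degrees are at least $n-m$ and add up to $2n-N$.
\end{enumerate}
If (i) or (ii) fails, then $K_m$ has no almost embedding in $\R^N$.
\end{theorem}

For closed $M$, let $\mu$ be the largest integer with $\bw_\mu\ne0$. By Theorem~\ref{thm:B} and Poincar\'e duality, the Stiefel--Whitney height $\max\{N:t^N\ne0\}$ of $K_m^\star$ equals
\[
\begin{cases}
n+\mu&\text{if $\bw_\mu\cdot H^i(M;\F)\ne0$ for some $i$ with $n-m\le i\le m-\mu$,}\\
\min\{2m,\,n+\mu-1\}&\text{otherwise.}
\end{cases}
\]
Theorem~\ref{thm:C} extends the integral criterion to noncompact manifolds.

\subsection*{Method}
The key step is Proposition~\ref{prop:key}. It determines exactly which equivariant classes on $M\times M$ of degree at most $2m$ vanish on $K_m^\star$. Its proof begins with a cochain-level refinement of the constraint method of \cite{BFZ}, which was used in \cite{KM1}. The use of the Gysin sequence of the diagonal goes back to Haefliger \cite{Ha}; see also \cite{Cr}. The expression $Q_\varepsilon$ is modelled on Pontryagin squares in the Thom space of a normal bundle, as studied by Massey \cite{Mas}. We do not assume that a normal bundle of rank $c$ exists.

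\section{Preliminaries}

\subsection{Equivariant cohomology}
Let $G=\{1,T\}$ be the group of order two. It acts on $Y^2=Y\times Y$ by exchanging the factors, and trivially on $Y$. We write $H_G^*$ for Borel cohomology. For a coefficient system $A$, let $A(j)$ be $A$ with $T$ acting by $(-1)^j$. Let $e\in H^1_G(\mathrm{pt};\Z(1))$ be the Euler class of the sign representation. Then $2e=0$, and $e$ reduces mod $2$ to $t$.

Give $S^\infty$ its usual cells $s_i,Ts_i$, with $\partial s_i=(T+(-1)^i)s_{i-1}$. If $T$ permutes the cells of a CW complex $B$, then $H_G^*(B;A)$ is computed by equivariant cochains on $C_*(S^\infty)\otimes C_*(B)$. The forgetful map $\res$ is evaluation on $s_0\otimes-$. If $T$ acts trivially on $A$, the transfer of a cocycle $b$ on $B$ is given by
\begin{equation}\label{eq:tr}
(\tr b)(s_0\otimes\zeta)=b(\zeta+T\zeta),\qquad (\tr b)(s_i\otimes\zeta)=0\quad(i>0).
\end{equation}
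If the action on $B$ is free, we may instead use invariant cochains on $B$, and then $\tr=1+T$. For any coefficients $\tr\circ\res=2$. The Gysin sequence of the double cover contains the exact segment
\begin{equation}\label{eq:smith}
H^j(B;\Z)\xrightarrow{\ \tr\ }H^j_G(B;\Z)\xrightarrow{\ e\ }H^{j+1}_G(B;\Z(1)).
\end{equation}

\subsection{Deleted products}\label{sub:del}
For a locally finite simplicial complex $Y$, let $\widehat Y\subset Y^\star$ be the union of the cells $\sigma\times\tau$ with $\sigma\cap\tau=\emptyset$. We recall the deformation retraction of \cite[Lemma 3.3]{KM1}. For $x\ne x'$, take the positive part of $x-x'$ in barycentric coordinates, and normalize it to a point $p(x,x')$ with coordinate sum $1$. The straight-line homotopy from $(x,x')$ to $(p(x,x'),p(x',x))$ multiplies $x-x'$ by positive scalars. It is an equivariant deformation retraction of $Y^\star$ onto $\widehat Y$.

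During this homotopy each point stays in the smallest closed simplex that contained it. So for any subcomplexes $Y_1,Y_2$, the homotopy restricts to a deformation retraction of $Y^\star\cap(Y_1\times Y_2)$ onto $\widehat Y\cap(Y_1\times Y_2)$.

An almost embedding $f\colon Y\to\R^N$ gives an equivariant map $\widehat Y\to S^{N-1}$, by normalizing $f(x)-f(x')$. It therefore forces $e^N=0$ and $t^N=0$ on $Y^\star$. For $\dim Y\le m$, the van Kampen obstruction is
\[
o(Y)=e^{2m}\in H^{2m}_G(Y^\star;\Z).
\]
We use the theorem of van Kampen, Shapiro and Wu: \emph{if $Y$ is a finite $m$-dimensional complex, $m\ge3$ and $o(Y)=0$, then $Y$ embeds piecewise linearly in $\R^{2m}$.} See \cite{Sh,Wu}, and \cite[Section 3]{Me} for this formulation.

\subsection{The diagonal}
The normal bundle of the diagonal $\Delta\colon M\to M^2$ is $TM$, with $T$ acting by $-1$. For an abelian group $A$, the Thom isomorphism gives an exact sequence
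\begin{equation}\label{eq:gysin}
H^{N-n}_G(M;\Or(n)\otimes A)\xrightarrow{\ \Delta_!\ }H^N_G(M^2;A)\longrightarrow H^N_G(M^\star;A).
\end{equation}
The map $\Delta_!$ commutes with $\res$ and with reduction of coefficients. The composite $\Delta^*\Delta_!$ is multiplication by the equivariant Euler class of the normal bundle. Thus in $H_G^*(M;\F)=H^*(M;\F)[t]$ we have
\begin{equation}\label{eq:euler}
\Delta^*\Delta_!y=y\sum_{i=0}^nw_i(M)\,t^{n-i}.
\end{equation}

Let $z,z'\in H_*(M;\Z/r)$ have Poincar\'e duals $a,a'\in H_\cpt^*(M;\Or_r)$. For $\omega\in H^*(M;\Or_r)$ of the appropriate degree, the nonequivariant Gysin map satisfies
\begin{equation}\label{eq:pair}
\langle\Delta_!\omega,z\times z'\rangle=\pm\langle\omega aa',[M]\rangle=\pm\langle\omega a,z'\rangle .
\end{equation}

\section{Classes that vanish on the deleted product of a skeleton}

From now on $X=K_m$. In this section and the next, $M$ need not be compact.

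\begin{proposition}\label{prop:key}
Let $A$ be an abelian group, let $N\le2m$, and let $\xi\in H^N_G(M^2;A)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\xi$ restricts to zero on $X^\star$.
\item[(b)] $\xi=\Delta_!y+\tr u$ for some $y\in H_G^{N-n}(M;\Or(n)\otimes A)$ and some $u\in H^N(M^2;A)$ that restricts to zero on $X\times M$.
\item[(c)] $\xi-\Delta_!y$ restricts to zero on $X^2$ for some $y\in H_G^{N-n}(M;\Or(n)\otimes A)$.
\end{enumerate}
Any $y$ as in (b) satisfies (c).
\end{proposition}

\begin{proof}
Naturality of the transfer gives (b)$\Rightarrow$(c), with the same $y$. Since $X^\star\subset M^\star$, the sequence \eqref{eq:gysin} gives (c)$\Rightarrow$(a). Now assume (a). We omit the coefficients $A$ from the notation.

\emph{Step 1: on $M^\star$, the class $\xi$ is the transfer of a class that vanishes over $X$.}
Represent $\xi|_{\widehat K}$ by an invariant cellular cocycle $f$. On $\widehat X$ it is the coboundary of an invariant cochain. Extend that cochain by zero and subtract its coboundary from $f$. We may thus assume that $f$ vanishes on $\widehat X$.

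Let $E=\widehat K\cap(X\times M)$. This is the subcomplex of cells $\sigma\times\tau$ with $\dim\sigma\le m$. We have $E\cap TE=\widehat X$, and every cell of $\widehat K$ of dimension at most $2m+1$ lies in $E\cup TE$. Let $g$ be the $N$-cochain that is zero on $E$ and equals $f$ on all other cells. Then $f=g+Tg$.

The cochain $\delta g$ vanishes on $E$, because $E$ is a subcomplex. Since $\delta g=-T\delta g$, it also vanishes on $TE$. Its degree is $N+1\le2m+1$, so $\delta g=0$.

Put $E'=M^\star\cap(X\times M)$. By Section~\ref{sub:del}, the cocycle $g$ defines a class $\gamma\in H^N(M^\star)$ with
\[
\tr\gamma=\xi|_{M^\star},\qquad\gamma|_{E'}=0 .
\]

\emph{Step 2: extending $\gamma$ to $M^2$.}
Projection to the first factor makes $(M^2,M^\star)$ a fibre bundle pair over $M$, with fibre $(M,M\setminus\{x\})$. Its restriction to $X$ is $(X\times M,E')$. The cohomology of the fibre is concentrated in degree $n$, where it forms the local system $\Or\otimes A$. So the Serre spectral sequence identifies the restriction map
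\[
\rho_j\colon H^j(M^2,M^\star)\to H^j(X\times M,E')
\]
with the restriction map $H^{j-n}(M;\Or\otimes A)\to H^{j-n}(X;\Or\otimes A)$. Since $n>m$, we have $N-n\le m-1$. As $X$ is the $m$-skeleton, $\rho_N$ is bijective and $\rho_{N+1}$ is injective.

The coboundary of $\gamma$ in $H^{N+1}(M^2,M^\star)$ lies in the kernel of $\rho_{N+1}$, so it is zero. Hence $\gamma$ extends to a class $u'\in H^N(M^2)$. The restriction $u'|_{X\times M}$ vanishes on $E'$, so it comes from a class in $H^N(X\times M,E')$. Lift that class through $\rho_N$, and subtract the image of the lift in $H^N(M^2)$ from $u'$. The result is a class $u$ with $u|_{M^\star}=\gamma$ and $u|_{X\times M}=0$.

Now $\xi-\tr u$ vanishes on $M^\star$, and \eqref{eq:gysin} gives (b).
\end{proof}

\section{The mod 2 obstruction}\label{sec:mod2}

In this section all coefficients are $\F$. In $H^*(M)[t,t^{-1}]$, the element $\sum_iw_it^{n-i}$ is invertible, and
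\begin{equation}\label{eq:ybar}
\bar y_N:=t^N\Big(\sum_iw_it^{n-i}\Big)^{-1}=\sum_{j\ge0}\bw_j\,t^{N-n-j}.
\end{equation}
This is a polynomial in $t$ exactly when $\bw_j=0$ for all $j>N-n$.

\begin{lemma}\label{lem:y}
If $t^N=\Delta_!y+\tr u$ in $H_G^N(M^2)$, then $\bw_j=0$ for all $j>N-n$, and $y=\bar y_N$. Conversely, if $\bw_j=0$ for all $j>N-n$, then $\Delta^*(t^N-\Delta_!\bar y_N)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tr}, the mod $2$ transfer is zero for a trivial action. Hence $\Delta^*\tr u=0$. Both statements now follow from \eqref{eq:euler} and \eqref{eq:ybar}.
\end{proof}

We also need the following classical fact.

\begin{lemma}\label{lem:steenrod}
Let $Y$ be a locally finite simplicial complex. If $\eta\in H_G^*(Y^2)$ satisfies $\res\eta=0$ and $\Delta^*\eta=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
Over a field, cohomology classes are detected by their values on homology. So we may assume that $Y$ is finite. Let $(x_i)$ be a homogeneous basis of $H^*(Y)$. By Steenrod's computation (see \cite[Chapters VII and VIII]{SE} or \cite{Ha}), $H_G^*(Y^2)$ has a basis consisting of the classes $\tr(x_i\times x_j)$ with $i<j$ and the classes $t^lS(x_i)$ with $l\ge0$. Here $S$ is the external square, which satisfies
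\[
\res S(x)=x\times x,\qquad\Delta^*S(x)=\sum_jt^{\deg x-j}\Sq^jx .
\]
If $\res\eta=0$, then $\eta$ is a combination of the classes $t^lS(x_i)$. Their images under $\Delta^*$ are linearly independent, because the terms of highest degree in $t$ are $t^{l+\deg x_i}x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The map $H_p(X)\to H_p(M)$ is onto for $p\le m$, and $H_p(X)=0$ for $p>m$. By the K\"unneth theorem and \eqref{eq:pair}, condition (ii) is therefore equivalent to
\begin{equation}\label{eq:ii}
(\Delta_!\bw_{N-n})|_{X^2}=0\quad\text{in }H^N(X^2).
\end{equation}

Suppose that $t^N=0$ on $X^\star$. Proposition~\ref{prop:key} and Lemma~\ref{lem:y} give (i), and show that $t^N-\Delta_!\bar y_N$ vanishes on $X^2$. Applying $\res$ gives \eqref{eq:ii}.

Conversely, assume (i) and (ii), and put $\eta=(t^N-\Delta_!\bar y_N)|_{X^2}$. Then $\Delta^*\eta=0$ by Lemma~\ref{lem:y}, and $\res\eta=0$ by \eqref{eq:ii}. So $\eta=0$ by Lemma~\ref{lem:steenrod}, and $t^N=0$ on $X^\star$ by Proposition~\ref{prop:key}.

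The assertion about almost embeddings follows from Section~\ref{sub:del}.
\end{proof}

We can now compare with \cite[Theorem 1.2]{KM1}. There $n=2d+\kappa+1$ and $m=d+\kappa$, so $c=\kappa-1$. The hypothesis is $w^{(\kappa)}(M)\ne1$, where the classes $w_i^{(\kappa)}(M)$ are the coefficients of the remainder of $t^{n+\kappa}$ on division by $\sum_iw_it^{n-i}$. By \eqref{eq:ybar}, this hypothesis says that $\bw_j\ne0$ for some $j\ge\kappa+1=c+2$. Condition (i) of Theorem~\ref{thm:B} then fails for $N=2m$.

\section{The integral obstruction}

We need three lemmas. The first identifies the integral lifts of $\bar y_{2m}$. The second gives cycles that detect classes in $H^{2m}_G(X^2;\Z)$. The third evaluates $\Delta_!y$ on those cycles.

\begin{lemma}\label{lem:lift}
Suppose that $\bw_j=0$ for all $j>c$. A class $\varepsilon\in H^c(M;\Or)$ is a formal Euler class if and only if $\varepsilon=\res y$ for some $y\in H_G^c(M;\Or(n))$ whose mod $2$ reduction is $\bar y_{2m}=\sum_{p=0}^c\bw_pt^{c-p}$.
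\end{lemma}

\begin{proof}
An equivariant $c$-cochain $y$ is determined by its components
\[
y_p=y(s_{c-p}\otimes-)\in C^p(M;\Or),\qquad0\le p\le c .
\]
Put $y_{c+1}=0$. Since $n\equiv c\pmod2$, the cocycle condition reads
\[
\delta y_p=-2y_{p+1}\quad(p\text{ even}),\qquad\delta y_p=0\quad(p\text{ odd}).
\]
For a cocycle $y$, the mod $2$ reduction is $\sum_p[y_p\bmod2]\,t^{c-p}$, and $\res y=[y_c]$.

Suppose the reduction is $\bar y_{2m}$. Then $[y_c]$ reduces to $\bw_c$. If $c$ is odd, then also $[y_c]=-\beta_2\bw_{c-1}=\beta_2\bw_{c-1}$. So $[y_c]$ is a formal Euler class.

Conversely, let $\varepsilon$ be a formal Euler class. For each even $p<c$, choose $y_p\in C^p(M;\Or)$ whose mod $2$ reduction is a cocycle representing $\bw_p$, and put $y_{p+1}=-\frac12\delta y_p$. If $c$ is even, let $y_c$ be a cocycle representing $\varepsilon$. This defines a cocycle $y$ with $\res y=\varepsilon$.

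The mod $2$ reduction of the twisted Bockstein $\beta_2$ is $\Sq^1+w_1$. For even $p$, Wu's formula for the stable normal bundle gives $\Sq^1\bw_p+w_1\bw_p=\bw_{p+1}$. So $y_{p+1}$ represents $\bw_{p+1}$ mod $2$, as required.
\end{proof}

Let $r$ be even. By a \emph{cycle mod $r$} in a CW complex $Y$ we mean an integral cellular chain $z$ with $\partial z\equiv0\pmod r$. If $z$ has even degree $m$, put
\[
P(z)=s_0\otimes z\otimes z+s_1\otimes\partial z\otimes z\ \in\ C_*(S^\infty)\otimes_G\big(C_*(Y)\otimes C_*(Y)\big).
\]
Then
\[
\partial P(z)=2\,s_0\otimes z\otimes\partial z+s_1\otimes\partial z\otimes\partial z\equiv0\pmod{2r}.
\]
So $\langle\eta,P(z)\rangle\in\Z/2r$ is defined for $\eta\in H^{2m}_G(Y^2;\Z)$. The chain $P(z)$ lies over $\R P^1\subset\R P^\infty$, and hence
\begin{equation}\label{eq:eP}
\langle e^{2m},P(z)\rangle=0 .
\end{equation}

\begin{lemma}\label{lem:detect}
Let $Y$ be a finite simplicial complex of dimension at most $m$. Let $\eta\in H_G^{2m}(Y^2;\Z)$ be such that $\Delta^*\eta$ reduces to zero mod $2$. Suppose that, for all $r=2,4,8,\dots$ and all $m$-cycles $z,z'$ mod $r$ in $Y$,
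\[
\begin{cases}
\langle\res\eta,z\times z'\rangle=0\ \text{ in }\Z/r&\text{if $m$ is odd,}\\
\langle\eta,P(z)\rangle=0\ \text{ in }\Z/2r&\text{if $m$ is even.}
\end{cases}
\]
Then $\eta$ is annihilated by an odd integer.
\end{lemma}

\begin{proof}
We first show that $\eta$ is a transfer. The group $H_G^{2m+1}(Y;\Z(1))$ is killed by $2$, because $\tr\circ\res=2$ and $H^{2m+1}(Y;\Z)=0$. So reduction mod $2$ is injective on this group, and $\Delta^*(e\eta)=0$. The action on $Y^2$ is free off the diagonal and $\dim Y^2\le2m$, so $H_G^{2m+1}(Y^2,\Delta Y;\Z(1))=0$. It follows that $e\eta=0$. By \eqref{eq:smith}, $\eta=[\tr b]$ for a $2m$-cochain $b$ on $Y^2$, that is, for a bilinear form $b$ on $C_m(Y)$.

By \eqref{eq:tr}, the cochain $\tr b$ depends only on the form $b(z,z')+(-1)^mb(z',z)$. For even $m$ its value on $P(z)$ is $2b(z,z)$. So the hypothesis says that, for all cycles $z,z'$ mod $r$,
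\begin{equation}\label{eq:b}
\begin{cases}
b(z,z')\equiv b(z',z)\pmod r&\text{if $m$ is odd,}\\
b(z,z)\equiv0\pmod r&\text{if $m$ is even.}
\end{cases}
\end{equation}

By the Smith normal form, $C_m(Y)$ has a basis $(z_i)$, with dual basis $(x_i)$, and there are integers $d_i\ge0$ such that $\partial z_i$ is divisible by $d_i$ and $d_ix_i$ is a coboundary. Without changing $\tr b$ we may assume that
\[
b=\sum_{i\le j}\lambda_{ij}\,x_i\otimes x_j,\qquad\text{with $\lambda_{ii}=0$ if $m$ is odd.}
\]
The class of $x_i\otimes x_j$ is killed by $d_{ij}=\gcd(d_i,d_j)$.

Let $r\ge2$ be a power of $2$ that divides $d_{ij}$. Then $z_i$, $z_j$ and $z_i+z_j$ are cycles mod $r$. If $m$ is odd, apply \eqref{eq:b} to the pair $z_i,z_j$. If $m$ is even, apply it to each of $z_i$, $z_j$ and $z_i+z_j$. In both cases we find that $r$ divides $\lambda_{ij}$.

If $d_{ij}=0$, this gives $\lambda_{ij}=0$. Otherwise it shows that the odd part of $d_{ij}$ kills the class of $\lambda_{ij}x_i\otimes x_j$. So $[b]$, and with it $\eta$, is killed by an odd integer.
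\end{proof}

\begin{lemma}\label{lem:eval}
Let $M$ be closed and $m$ even. Let $y$ and $\varepsilon=\res y$ be as in Lemma~\ref{lem:lift}. Let $z$ be an $m$-cycle mod $r$ in $K$, with Poincar\'e dual $a\in H^k(M;\Or_r)$. Then
\[
\langle\Delta_!y,P(z)\rangle=\pm\langle Q_\varepsilon(a),[M]\rangle\quad\text{in }\Z/2r .
\]
\end{lemma}

\begin{proof}
Choose a smooth triangulation $L$ of $M$ with ordered vertices, and let $L^*$ be its dual cell decomposition. Let $\phi\colon K\to L^*$ be a cellular map homotopic to the identity of $M$. Then $\phi\times\phi$ is equivariantly homotopic to the identity, and it carries $P(z)$ to $P(\phi_\#z)$. So we may assume that $z$ is a chain of $L^*$.

Poincar\'e duality is an isomorphism $C_j(L^*;\Z)\cong C^{n-j}(L;\Or)$ that commutes with the differentials up to sign. Let $\alpha$ correspond to $z$. Then $\alpha$ represents $a$, and $\pm\delta\alpha$ corresponds to $\partial z$. Every term below that contains $\delta\alpha$ is divisible by $r$, so its sign is irrelevant mod $2r$.

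\emph{Step 1: passing to a closed manifold.}
The chain $P(z)$ lies in the closed $(2n+1)$-manifold $W=S^1\times_GM^2$. Let $i\colon V=\R P^1\times M\to W$ be the inclusion of the diagonal. The restriction of $\Delta_!y$ to $W$ is $i_!(y|_V)$, whose Poincar\'e dual is $\pm i_*(y|_V\cap[V])$. Let $\Phi$ be the Poincar\'e dual of $P(z)$ in $W$. It has degree $2k+1$ and coefficients in the orientation system of $W$ mod $2r$. Then
\begin{equation}\label{eq:dual}
\langle\Delta_!y,P(z)\rangle=\pm\langle i^*\Phi,\ y|_V\cap[V]\rangle .
\end{equation}

\emph{Step 2: the cocycle $\Phi$.}
The cell structure on $S^1$ dual to the standard one has vertices $v,Tv$ and edges $I,TI$. Here $v$ is the midpoint of $s_1$, the edge $I$ contains $s_0$, and $\partial I=v-Tv$. The product of this structure with $L\times L$ is dual to the product of the standard structure with $L^*\times L^*$. The dual of a product cell is the product of the duals, up to a sign that depends only on dimensions. So $\Phi$, lifted to $S^1\times M^2$, is represented by the equivariant cochain with
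\[
\Phi(I\otimes-)=\pm\,\alpha\otimes\alpha,\qquad\Phi(v\otimes-)=\delta\alpha\otimes\alpha .
\]
By equivariance, $\Phi(Tv\otimes-)=\alpha\otimes\delta\alpha$.

\emph{Step 3: restriction to $V$.}
Let $D_0\colon C_*(L)\to C_*(L)\otimes C_*(L)$ be the Alexander--Whitney diagonal. Let $D_1$ be the chain homotopy that defines $\cup_1$, with signs chosen so that $\partial D_1+D_1\partial=D_0-TD_0$. Both send a simplex $\sigma$ to a chain in $\sigma\times\sigma$. The formulas
\[
v\otimes x\longmapsto v\otimes D_0x,\qquad I\otimes x\longmapsto I\otimes D_0x+Tv\otimes D_1x
\]
define an equivariant chain map $C_*(S^1\times L)\to C_*(S^1\times L\times L)$. Indeed, the chain map condition on $I\otimes x$ is exactly the identity for $D_1$.

Consider the carrier that assigns $J\times\sigma\times\sigma$ to a closed cell $J\times\sigma$ of $S^1\times L$. It is equivariant, it has contractible values, and it carries both this chain map and the diagonal inclusion. The action on $S^1\times L$ is free. By the equivariant acyclic carrier lemma, the chain map therefore computes $i^*$. This also holds with local coefficients, since these are trivial on each value of the carrier. Thus, mod $2r$,
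\begin{equation}\label{eq:iPhi}
i^*\Phi(I\otimes-)=\pm(\alpha\cup\alpha+\alpha\cup_1\delta\alpha),\qquad i^*\Phi(v\otimes-)=\delta\alpha\cup\alpha .
\end{equation}

\emph{Step 4: evaluation.}
Represent $y$ by a cocycle on $C_*(S^\infty)\otimes C_*(L^*)$, with components $y_p$ as in Lemma~\ref{lem:lift}, and put $y_{-1}=0$. Its restriction to $V$ consists of $y_c$ on $s_0$ and $y_{c-1}$ on $s_1$. Let $Z\in C_{2k}(L;\Z)$ and $Z'\in C_{2k+1}(L;\Z)$ be dual to $y_c$ and $y_{c-1}$. Then $Z$ is a cycle dual to $\varepsilon$, and $Z'$ is a cycle mod $2$ dual to $\bw_{c-1}$.

The class $y|_V\cap[V]$ is represented by $\pm I\otimes Z\pm v\otimes Z'$. By \eqref{eq:dual} and \eqref{eq:iPhi},
\[
\langle\Delta_!y,P(z)\rangle=\pm\langle\Pon(a),Z\rangle+r\,\big\langle\tfrac1r\delta\alpha\cup\alpha,\ Z'\big\rangle .
\]
The first term is $\pm\langle\varepsilon\Pon(a),[M]\rangle$. Since $\frac1r\delta\alpha$ represents $\beta_ra$, the second term is $\langle\theta_r(\bw_{c-1}\,a\,\beta_ra),[M]\rangle$. This equals its own negative, and the lemma follows.
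\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose for the moment that (i) holds, and that $y$ and $\varepsilon$ are as in Lemma~\ref{lem:lift}. Put
\[
\eta_y=(e^{2m}-\Delta_!y)|_{X^2}\in H^{2m}_G(X^2;\Z).
\]
By Lemma~\ref{lem:y}, $\Delta^*\eta_y$ reduces to zero mod $2$. We claim:
\begin{itemize}
\item[$(*)$] $\eta_y$ satisfies the hypotheses of Lemma~\ref{lem:detect} if and only if $\varepsilon$ satisfies the equations in (ii).
\end{itemize}
Every $a\in H^k(M;\Or_r)$ is dual to an $m$-cycle $z$ mod $r$ in $X$, and every such cycle has a dual class $a$. For even $m$, the claim follows from \eqref{eq:eP} and Lemma~\ref{lem:eval}. For odd $m$, \eqref{eq:pair} gives $\langle\res\eta_y,z\times z'\rangle=\pm\langle\varepsilon a,z'\rangle$. The ring $\Z/r$ is self-injective, so $H^m(M;\Z/r)=\operatorname{Hom}(H_m(M;\Z/r),\Z/r)$. Hence these values vanish for all $z'$ exactly when $\varepsilon a=0$. This proves $(*)$.

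Now assume $o(X)=0$. Proposition~\ref{prop:key} gives $e^{2m}=\Delta_!y+\tr u$, where $e^{2m}-\Delta_!y$ vanishes on $X^2$. Reduce mod $2$ and apply Lemma~\ref{lem:y}. This gives (i), and shows that $y$ reduces to $\bar y_{2m}$. By Lemma~\ref{lem:lift}, $\varepsilon=\res y$ is a formal Euler class. Since $\eta_y=0$, condition (ii) follows from $(*)$.

Conversely, assume (i) and (ii), and choose $y$ by Lemma~\ref{lem:lift}. By $(*)$ and Lemma~\ref{lem:detect}, $\eta_y$ is killed by an odd integer. Its restriction to $X^\star$ is $o(X)$, which is also killed by $2$. Hence $o(X)=0$.

The geometric assertions follow from Section~\ref{sub:del}, except for the embedding when $m=1$. In that case (i) makes $M$ an orientable surface, and (ii) gives $H^1(M;\F)=0$. So $M=S^2$ and $K_1$ is planar.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
(1) Here $c=0$ and $k=m$. If $o(K_m)=0$, then Theorem~\ref{thm:B} with $N=2m$ gives $w(M)=1$. It also shows that the mod $2$ intersection form is zero, so $H^m(M;\F)=0$. Conversely, these two conditions make $M$ orientable and give $H^m(M;\Z/2^\ell)=0$ for all $\ell$, by induction on $\ell$. Theorem~\ref{thm:A} then applies with $\varepsilon=1$.

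(2) Here $c=1$ and $k=m-1$. Since $M$ is orientable, (i) says that $w(M)=1$, and the only formal Euler class is $\beta_2(1)=0$. For odd $m$, condition (ii) is therefore automatic. For even $m$, it says that $\langle a\,\beta_ra,[M]\rangle\in\Z/r$ is even for all $a\in H^{m-1}(M;\Z/r)$. The classes $x=\beta_ra$ are exactly those with $rx=0$, and $\lk(x,x)=\pm\frac1r\langle a\,\beta_ra,[M]\rangle$. This gives the stated condition.

(3) Here $c\ge2$ and $\bw_{c-1}=\bw_c=0$, so $\varepsilon=0$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
For both $\C P^d$ and $\R P^d$ we have
\[
\bw=(1+x)^{-d-1}=(1+x)^{2q-1-d},
\]
where $x$ generates the mod $2$ cohomology ring. The top term $x^{2q-1-d}$ is nonzero.

(1) For $\C P^d$ we have $c=2m-2d$, so (i) holds exactly when $m\ge2q-1$. If $m=2q-1$, then $\bw_c$ has an integral lift. Moreover $k=2d-m$ is odd, so $H^k(\C P^d;\Z/r)=0$ and (ii) holds. If $m\ge2q$, then $\bw_{c-1}=\bw_c=0$, and $\varepsilon=0$ satisfies (ii). The value $m=2$ never satisfies $2q-1\le m<2d$. So Theorem~\ref{thm:A} gives an embedding in all these cases.

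(2) For $\R P^d$ we have $c=2m-d$, so (i) holds exactly when $m\ge q$. Note that $q\ge2$. If $m>q$, then $m\ge3$ and $\bw_{c-1}=\bw_c=0$, so $\varepsilon=0$ gives an embedding.

It remains to treat $m=q<d$. Then $m$ is even, $\bw_{c-1}=x^{c-1}$, and $k=d-q$ has the same parity as $d$. We have $H^c(\R P^d;\Or)\cong H_{2k}(\R P^d;\Z)=0$, so $\varepsilon=0$. Take $r=2$ and $a=x^k$. Modulo $2$,
\[
\beta_2a=\Sq^1a+w_1a=(k+d+1)x^{k+1}=x^{k+1}.
\]
Hence $Q_0(a)=\theta_2(x^{c+2k})=\theta_2(x^d)\ne0$, and (ii) fails.

(3) Let $p$ be even, and let $x$ generate the $2$-primary part $\Z/2^\ell$ of $H^2(L(p,p');\Z)$. The linking form is nondegenerate, so $\lk(x,x)$ has order $2^\ell$. Corollary~\ref{cor:low}(2) gives $o(K_2)\ne0$. If $p$ is odd, then the punctured lens space embeds in $S^4$ by Zeeman \cite{Ze}. Since $K_2$ misses a ball, it embeds in $\R^4$.
\end{proof}

For the $q$-skeleton of $\R P^d$ with $q<d$, and for the $2$-skeleton of a lens space of even order, Theorem~\ref{thm:B} shows that the mod $2$ obstruction vanishes. These non-embedding results therefore cannot be obtained from the Stiefel--Whitney height. The first complexes with nonzero integral obstruction and zero mod $2$ obstruction were given by Melikhov \cite[Example 3.6]{Me}.

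\section{Noncompact manifolds}

Let $R$ be the ring of $2$-adic integers. Define formal Euler classes in $H^c(M;\Or\otimes R)$ as before. For $a\in H^k_\cpt(M;\Or_r)$, regard $\varepsilon a$ as an element of the ordinary cohomology group $H^m(M;\Z/r)$, and regard $Q_\varepsilon(a)$ as an element of $H^n_\cpt(M;\Or_{2r})\cong\Z/2r$.

\begin{theorem}\label{thm:C}
Let $K$ triangulate a connected, possibly noncompact, $n$-manifold $M$, and let $1\le m<n$. Then $o(Y)=0$ for every finite subcomplex $Y\subset K_m$ if and only if conditions (i) and (ii) of Theorem~\ref{thm:A} hold, with $\varepsilon\in H^c(M;\Or\otimes R)$ and with $a$ ranging over $H^k_\cpt(M;\Or_r)$. For $m\ge3$, these conditions hold if and only if every finite subcomplex of $K_m$ embeds in $\R^{2m}$.
\end{theorem}

\begin{proof}
We first show that $o(Y)=0$ for all finite $Y\subset X$ if and only if $e^{2m}=0$ in $H_G^{2m}(X^\star;R)$. For finite $Y$ we have $H_G^*(Y^\star;R)=H_G^*(Y^\star;\Z)\otimes R$. Since $2o(Y)=0$, the class $o(Y)$ vanishes exactly when its image with coefficients in $R$ does. This gives the ``if'' direction.

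For the other direction, fix an invariant cocycle $f$ on $\widehat X$ that represents $e^{2m}$. The space of invariant $R$-valued $(2m-1)$-cochains $h$ on $\widehat X$ is a product of copies of $R$, so it is compact. For each finite $Y$, the condition that $\delta h=f$ on $\widehat Y$ defines a closed subset. If every $o(Y)$ vanishes, these subsets have the finite intersection property. Hence $f$ is a coboundary over $R$.

Proposition~\ref{prop:key} was proved for arbitrary $M$ and arbitrary coefficients. The proofs of Lemmas~\ref{lem:lift} and~\ref{lem:detect} apply unchanged to cochains with values in $R$, because $R$ is torsion free, $R/2^\ell R=\Z/2^\ell$ and $\bigcap_\ell2^\ell R=0$. The conclusion of Lemma~\ref{lem:detect} becomes $\eta=0$, since odd integers are units of $R$. The proof of Lemma~\ref{lem:eval} also applies. There $z$ and $P(z)$ are finite chains, so $\alpha$ and $\Phi$ have compact support, while $Z$ and $Z'$ are locally finite chains with coefficients in $R$.

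If $e^{2m}=0$ in $H_G^{2m}(X^\star;R)$, the necessity argument for Theorem~\ref{thm:A} now gives (i) and (ii). Conversely, assume (i) and (ii), and choose $y$ by Lemma~\ref{lem:lift}. For each finite $Y\subset X$, the class $(e^{2m}-\Delta_!y)|_{Y^2}$ satisfies the hypotheses of Lemma~\ref{lem:detect}, so it is zero. Restricting to $Y^\star$ gives $o(Y)=0$. The last assertion follows from Section~\ref{sub:del}.
\end{proof}

\end{document}
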